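\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Gorenstein ideals of deviation two which are not licci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Gorenstein ideal of height $c$ with $c+2$ generators need not
lie in the linkage class of a complete intersection. For every $c\geq 9$, and
in every characteristic, we give an explicit prime ideal of this kind generated
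by quadrics. The equations come from a syzygy between two Pfaffian ideals and
from the product of two Kustin--Miller unprojections. As a consequence, the
deviation and the type of a Cohen--Macaulay ideal never force it to be licci,
unless they force it to be a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

The deviation of an ideal in a regular local ring is its minimal number of
generators minus its height. Deviation zero means complete intersection, and
Kunz \cite{Kunz} proved that no Gorenstein ideal has deviation one. Thus the
Gorenstein ideals closest to complete intersections are those of deviation two.
The first example is generated by the five Pfaffians of a skew-symmetric
$5\times5$ matrix. It is licci, that is, it can be joined to a complete
intersection by a chain of links. One asks whether every Gorenstein ideal of
deviation two is licci.

The known results point to a positive answer. In height three all Gorenstein
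ideals are licci \cite{Wat,BE}. In height four, Herzog and Miller \cite{HM} and
Vasconcelos and Villarreal \cite{VV} proved, under mild hypotheses, that those
of deviation two are hypersurface sections of Pfaffian ideals. Huneke and Ulrich
\cite{HU1} found an example in every odd height, which was resolved by Kustin
\cite{Kus}. These ideals are again licci, as are the further families described
in \cite{GNW2}. The work of Guerrieri, Ni and Weyman \cite{GNW1,GNW2} predicts
that a Cohen--Macaulay ideal of height $c$, deviation $d$ and type $t$ is licci
whenever
\[
\frac1{c-1}+\frac1{d+1}+\frac1{t+1}>1 .
\]
For $d=2$ and $t=1$ this means $c\leq6$. Moreover, in any height the Koszul
homology of a Cohen--Macaulay ideal of deviation two is Cohen--Macaulay
\cite{AH}, so Huneke's obstruction \cite{Hun} to being licci always vanishes.
Johnson \cite{Joh} obtained ideals with Cohen--Macaulay Koszul homology which
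are not licci by adding transversal ideals, but a Gorenstein sum of this kind
has deviation at least four. To our knowledge no example of deviation two was
known.

In this paper we answer the question in the negative. We write down eleven
quadrics in thirty variables which generate a Gorenstein prime ideal of height
$9$ that is not licci (Theorem \ref{main}). The quotient ring is normal, and a
general linear section is a smooth curve of degree $220$ in $\mathbb P^{10}$.
Hypersurface sections give examples in every height $c\geq9$. We do not decide
what happens in heights $7$ and $8$.

The construction lowers the deviation of an ideal at the cost of raising its
height. We start from a sum of two Pfaffian ideals in disjoint variables, which
is one of the sums considered by Johnson, and view it as an ideal of height two
in a complete intersection. The values of all linear functionals on a suitable
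syzygy then generate a Gorenstein ideal. Besides the coordinates of the syzygy
only one functional is needed, and it is the product of two unprojection maps.
The degrees in the resolution of the new ideal satisfy, with equality, the
numerical condition of Huneke and Ulrich \cite{HU2} which excludes being licci.

Finally, we use links to reach all other values of the deviation and the type.
For all $d,t\geq1$ with $(d,t)\neq(1,1)$, and every $c\geq\max\{9,d,t\}$, we
obtain a Cohen--Macaulay ideal of height $c$, deviation $d$ and type $t$ which
is not licci (Theorem \ref{alltypes}). The excluded pair does not occur at all,
by Kunz's theorem.

\section{Preliminaries}

We work over an algebraically closed field $k$ of arbitrary characteristic. All
graded rings are generated over $k$ by finitely many elements of degree one. We
write $\mu(M)$ for the minimal number of generators of a module $M$, and $M^*$
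for its dual.

Let $S$ be a polynomial ring and $\mathfrak a\subset S$ a homogeneous ideal of
height $c$ such that $S/\mathfrak a$ is Cohen--Macaulay. Let $F_c$ be the last
module in the minimal free resolution of $S/\mathfrak a$. The \emph{type} of
$\mathfrak a$ is the rank of $F_c$, and we denote by $e(\mathfrak a)$ the
largest degree of a basis element of $F_c$. The ideal is Gorenstein with
$e(\mathfrak a)=e$ if and only if
$\Ext^c_S(S/\mathfrak a,S)\cong(S/\mathfrak a)(e)$. We shall use the following
standard change of rings. If $R$ is the quotient of $S$ by a regular sequence of
$n$ forms whose degrees add up to $\sigma$, then for every graded $R$-module $M$
\begin{equation}\label{change}
\Ext^{i+n}_S(M,S)\cong\Ext^i_R(M,R)(\sigma).
\end{equation}

\begin{defi}
Two proper ideals $\mathfrak a,\mathfrak b$ of a regular local ring are
\emph{linked} if there is a regular sequence $f=f_1,\dots,f_c$ in
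$\mathfrak a\cap\mathfrak b$ with $\mathfrak b=(f):\mathfrak a$ and
$\mathfrak a=(f):\mathfrak b$. An ideal is \emph{licci} if a finite chain of
links joins it to a complete intersection. A homogeneous ideal of $S$ is called
licci if its localization at the homogeneous maximal ideal is licci.
\end{defi}

Note that the links in the last definition need not be homogeneous. To prove
that an ideal is not licci we use the following result.

\begin{thm}[{Huneke--Ulrich \cite[Corollary 5.13]{HU2}}]\label{HU}
Let $\mathfrak a\subset S$ be a homogeneous Cohen--Macaulay ideal of height $c$,
generated in degrees at least $\delta$. If $e(\mathfrak a)\leq(c-1)\delta$, then
$\mathfrak a$ is not licci.
\end{thm}

\begin{defi}
An ideal $J$ of a local or graded Cohen--Macaulay ring $R$ is \emph{strongly
Cohen--Macaulay} if all nonzero Koszul homology modules of a system of
generators of $J$ are maximal Cohen--Macaulay $R/J$-modules.
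\end{defi}

This property does not depend on the generators, and Huneke \cite{Hun} proved
that licci ideals have it.

We also recall the notion of unprojection \cite{KM,PR}. If $R$ is a graded
Gorenstein domain and $J$ is a homogeneous ideal of height one with $R/J$
Gorenstein, then $\Hom_R(J,R)$ is generated by the inclusion and by one more
map. The latter is multiplication by a rational function $\theta$, and adjoining
$\theta$ to $R$ is the Kustin--Miller unprojection. We need only the following
case, in which $\theta$ is explicit. For vectors with three entries, $\cdot$ and
$\times$ denote the usual dot and cross products.

\begin{ex}\label{pfaff}
Let $S_1=k[m,p,a,b]$, where $m$ is a variable and $p,a,b$ are triples of
variables. Let $P$ be the ideal of $4\times4$ Pfaffians of the generic
skew-symmetric matrix
\[
\begin{pmatrix}
0&m&a_1&a_2&a_3\\
-m&0&b_1&b_2&b_3\\
-a_1&-b_1&0&p_3&-p_2\\
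-a_2&-b_2&-p_3&0&p_1\\
-a_3&-b_3&p_2&-p_1&0
\end{pmatrix}.
\]
Up to sign, the Pfaffians are $a\cdot p$, $b\cdot p$ and the three entries of
\[
g=mp-a\times b .
\]
The ideal $P$ is Gorenstein of height $3$ with $e(P)=5$ \cite{BE}. It is licci
\cite{Wat}, hence strongly Cohen--Macaulay.

Put $R_1=S_1/(a\cdot p,\,b\cdot p)$. The open subset $p\neq0$ of $\Spec R_1$ is
smooth and irreducible of dimension $8$, and its complement has dimension $7$.
So $R_1$ is a complete intersection and a domain. In $R_1$ we have
\[
p\times g=(a\cdot p)\,b-(b\cdot p)\,a=0 .
\]
Hence there is an element $\theta$ of degree $-1$ in the field of fractions of
$R_1$ such that
\begin{equation}\label{theta}
\theta g_i=p_i\qquad(i=1,2,3).
\end{equation}
This is the unprojection map of the ideal $(g_1,g_2,g_3)\subset R_1$. Finally,
for any vector $w$ the following identities hold modulo $a\cdot p$ and
$b\cdot p$:
\begin{equation}\label{syz}
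a\cdot g=b\cdot g=(p\times w)\cdot g=0 .
\end{equation}
\end{ex}

\section{Order ideals of syzygies}

Throughout this section $R$ is a graded Gorenstein ring and
$J=(g_0,\dots,g_r)$ is a strongly Cohen--Macaulay ideal of height two. The
generators are homogeneous, and $\sigma$ is the sum of their degrees. Let
$K_\bullet$ be their graded Koszul complex, with cycles $Z_i$, boundaries $B_i$
and homology $H_i$. Thus $Z_0=R$, and $Z_1$ is the module of syzygies of
$g_0,\dots,g_r$.

The next lemma collects standard facts on Koszul cycles, familiar from the theory
of approximation complexes \cite{HSV}. We include the proof for convenience.

\begin{lemm}\label{cycles}
With the above notation:
\begin{itemize}
\item[(i)] the modules $Z_0,\dots,Z_r$ are maximal Cohen--Macaulay, and
$Z_r\cong R(-\sigma)$;
\item[(ii)] the exterior product induces an isomorphism
$Z_{r-1}\cong\Hom_R(Z_1,Z_r)$;
\item[(iii)] for every $\varphi\in Z_1^*$ there are $R$-linear maps
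$\iota_\varphi\colon Z_i\to Z_{i-1}$ such that
\[
\iota_\varphi(s\wedge z)+s\wedge\iota_\varphi(z)=\varphi(s)z
\qquad\text{for all } s\in Z_1,\ z\in Z_i .
\]
\end{itemize}
\end{lemm}

\begin{proof}
Let $n=\dim R$, so that $\depth H_i\geq n-2$ for all $i$. Suppose that $Z_i$ has
depth $n$, as is the case for $i=0$. The exact sequences
\[
0\to B_i\to Z_i\to H_i\to0,\qquad 0\to Z_{i+1}\to K_{i+1}\to B_i\to0
\]
give first $\depth B_i\geq n-1$ and then $\depth Z_{i+1}\geq n$. Since $J$ has
grade two, $H_r=H_{r+1}=0$. Hence $Z_{r+1}=0$ and
$Z_r\cong K_{r+1}=R(-\sigma)$. This proves (i).

Let $U=\Spec R\setminus V(J)$. As $J$ has grade two, $\Gamma(U,\mathcal O)=R$.
Consequently the kernel of any map between free modules of finite rank is equal
to its module of sections over $U$. This applies to all $Z_i$ and to $Z_1^*$. On
$U$ the Koszul complex is locally split exact, so there $Z_1$ is locally free of
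rank $r$ and $Z_i=\bigwedge^iZ_1$. Statements (ii) and (iii) therefore hold on
$U$, with $\iota_\varphi$ the contraction by $\varphi$. They follow for $R$ by
taking sections.
\end{proof}

\begin{defi}
The \emph{order ideal} of a syzygy $s\in Z_1$ is
$O(s)=\{\varphi(s)\mid\varphi\in Z_1^*\}\subset R$.
\end{defi}

\begin{prop}\label{order}
Let $s\in Z_1$ be homogeneous of degree $\delta$. Assume that $O(s)$ is a proper
ideal of height at least $r$. Put $C_j=Z_{r-j}(\sigma-j\delta)$. Then
\[
0\longrightarrow C_r\xrightarrow{\ s\wedge\ }C_{r-1}\xrightarrow{\ s\wedge\ }
\cdots\xrightarrow{\ s\wedge\ }C_1\xrightarrow{\ s\wedge\ }C_0\cong R
\]
is a resolution of $A=R/O(s)$. The ring $A$ is Cohen--Macaulay of dimension
$\dim R-r$, and
\[
\Ext^r_R(A,R)\cong A(r\delta-\sigma).
\]
In particular $A$ is Gorenstein.
\end{prop}

\begin{proof}
By Lemma \ref{cycles}(ii) the image of $C_1$ in $C_0\cong R$ is $O(s)$, so
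$H_0(C_\bullet)=A$. By part (iii) of the lemma, $O(s)$ annihilates the homology
of $C_\bullet$.

Suppose that $\bigoplus_{j>0}H_j(C_\bullet)\neq0$, and let $\mathfrak q$ be a
minimal prime of its support. It contains $O(s)$, so it has height at least $r$.
After localizing at $\mathfrak q$ we get a complex of length $r$ whose terms
have depth at least $r$ and whose homology in positive degrees has finite
length. The acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS1} says
that such a complex has no homology in positive degrees. This is a
contradiction, so $C_\bullet$ is a resolution.

Its terms are maximal Cohen--Macaulay, hence $\depth A\geq\dim R-r$. By
assumption $\dim A\leq\dim R-r$, and so both are equalities. Since $R$ is
Gorenstein, $\Ext^i_R(C_j,R)=0$ for $i>0$. Therefore $C_\bullet^*$ computes
$\Ext_R(A,R)$. In particular $\Ext_R^r(A,R)$ is the cokernel of the evaluation
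at $s$,
\[
C_{r-1}^*=Z_1^*\bigl((r-1)\delta-\sigma\bigr)\longrightarrow
C_r^*=R(r\delta-\sigma),
\]
and this cokernel is $A(r\delta-\sigma)$.
\end{proof}

To find generators of $O(s)$ we dualize $0\to Z_1\to K_1\to J\to0$. As $J$ has
grade two, $J^*=R$, and we obtain the exact sequence
\begin{equation}\label{dual}
0\longrightarrow R\longrightarrow K_1^*\longrightarrow Z_1^*\longrightarrow
\Ext^2_R(R/J,R)\longrightarrow0 .
\end{equation}
If $R/J$ is Gorenstein, the last module is cyclic. Then $O(s)$ is generated by
the $r+1$ coordinates of $s$ and one further element. So when $R$ is also a
complete intersection, Proposition \ref{order} produces Gorenstein ideals of
deviation at most two in a polynomial ring, however many generators $J$ has.

\begin{rem}
Zero loci of sections of syzygy modules are a known source of Gorenstein
schemes; see \cite{MNP} for the case of Buchsbaum--Rim sheaves. The ideals of
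\cite{HU1} can also be read in this way. They are generated by $\Pf X$ and the
entries of $Xy$, where $X$ is a generic skew-symmetric matrix of even size and
$y$ is a generic vector. Modulo $\Pf X$, this is the order ideal of the element
$Xy$ of the image of $X$.
\end{rem}

\section{Height 9}

We now apply Proposition \ref{order} to two copies of Example \ref{pfaff}.

\subsection{The equations}
To the ten variables $m,p,a,b$ add two variables $\alpha,\beta$ and a triple
$w$. Take a second set of fifteen variables, marked with primes, and let $S$ be
the polynomial ring in all thirty variables. Put
\begin{align*}
g&=mp-a\times b, & u&=\alpha a+\beta b+p\times w,\\
g'&=m'p'-a'\times b', & u'&=\alpha'a'+\beta'b'+p'\times w'.
\end{align*}
Let $I\subset S$ be the ideal generated by the five quadrics
\begin{equation}\label{five}
a\cdot p,\qquad b\cdot p,\qquad a'\cdot p',\qquad b'\cdot p',\qquad p\cdot p'
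\end{equation}
and by the six entries of the vectors
\begin{equation}\label{six}
u+g',\qquad u'-g .
\end{equation}
These eleven quadrics are linearly independent. Indeed, they contain
respectively the monomials $a_1p_1$, $b_1p_1$, $a_1'p_1'$, $b_1'p_1'$,
$p_1p_1'$, $\alpha a_i$ and $\alpha'a_i'$, and each of these monomials occurs in
only one of them.

Consider
\[
R=S/(a\cdot p,\ b\cdot p,\ a'\cdot p',\ b'\cdot p'),\qquad J=(g,g')\subset R .
\]
The ring $R$ is the tensor product over $k$ of two copies of
$R_1[\alpha,\beta,w]$. It is therefore a complete intersection domain of
dimension $26$. We have $R/J=S/(PS+P'S)$, where $P'$ is the primed copy of $P$.
This ring is Gorenstein of dimension $24$, and $e(PS+P'S)=10$. So $J$ has height
two, and \eqref{change} gives
\begin{equation}\label{ext2}
\Ext^2_R(R/J,R)\cong(R/J)(2).
\end{equation}

\begin{lemm}\label{scm}
The ideal $J$ is strongly Cohen--Macaulay.
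\end{lemm}

\begin{proof}
The four equations of $R$ form a regular sequence. Hence the Koszul homology
$H_\bullet$ of $g,g'$ over $R$ is the Koszul homology of all ten Pfaffians over
$S$. By the K\"unneth formula,
\begin{equation}\label{kunneth}
H_n\cong\bigoplus_{i+j=n}H_i(P)\otimes_kH_j(P')\otimes_k
k[\alpha,\beta,w,\alpha',\beta',w'],
\end{equation}
where $H_i(P)$ is the Koszul homology of the five Pfaffians over $S_1$, and
similarly for $P'$. By Example \ref{pfaff}, every nonzero summand is a tensor
product of graded Cohen--Macaulay modules of dimensions $7$, $7$ and $10$. It is
thus Cohen--Macaulay of dimension $24$.
\end{proof}

We are in the situation of Section 3, with $r=5$ and $\sigma=12$. An element of
$Z_1$ is a pair $(v,v')\in R^3\oplus R^3$ with $v\cdot g+v'\cdot g'=0$. By
\eqref{syz} we have $u\cdot g=u'\cdot g'=0$ in $R$, and therefore
\[
s=(u+g',\ u'-g)
\]
is an element of $Z_1$ of degree $\delta=4$.

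\begin{lemm}\label{gens}
The order ideal of $s$ is $IR$. In other words, $R/O(s)=S/I$.
\end{lemm}

\begin{proof}
The ideals $(g)$ and $(g')$ of $R$ are extended from different factors of a
tensor product over $k$. Hence their intersection equals their product. For
$(v,v')\in Z_1$ the element $v\cdot g=-v'\cdot g'$ lies in this intersection.
Let $\theta,\theta'$ be the two unprojection maps \eqref{theta}. Since
$\theta\theta'g_ig_j'=p_ip_j'$, the formula
\[
\psi(v,v')=\theta\theta'\,(v\cdot g)
\]
defines an element $\psi\in Z_1^*$ of degree $-2$. Its value on $s$ is
\[
\psi(s)=\theta\theta'\,(g'\cdot g)=p\cdot p' .
\]
The part of degree $-2$ of $K_1^*=R(2)^6$ is spanned by the six coordinate
functions. As the eleven quadrics are linearly independent, $p\cdot p'$ is not a
$k$-linear combination of the coordinates of $s$ in $R$. So $\psi$ does not come
from $K_1^*$. By \eqref{dual} and \eqref{ext2}, it maps to a nonzero element of
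degree $-2$ of $(R/J)(2)$, that is, to a generator. Thus $Z_1^*$ is generated by
$\psi$ and the six coordinate functions. Evaluating them on $s$ proves the
lemma.
\end{proof}

\subsection{The dimension count}
It remains to check the hypothesis on the height. Let
$X=\Spec S/I\subset\mathbb A^{30}$.

\begin{lemm}\label{dim}
We have $\dim X\leq21$. Moreover, the Jacobian matrix of the eleven quadrics has
rank at least $9$ at all points of $X$ outside a closed subset of dimension at
most $19$.
\end{lemm}

\begin{proof}
For a point $(m,p,a,b)$ of $\Spec R_1$, let $W\subset k^3$ be the image of the
linear map
\[
k^5\longrightarrow k^3,\qquad(\alpha,\beta,w)\longmapsto
u=\alpha a+\beta b+p\times w .
\]
If $p\neq0$, then $W$ is the plane $p^\perp$, since this plane equals
$p\times k^3$ and contains $a$ and $b$. If $p=0$, then $W=\langle a,b\rangle$.
We divide $\Spec R_1$ into the four irreducible strata of the following table.
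In its last column, $n_i=\dim\Sigma_i+5-\dim W$.
\[
\begin{array}{c|c|c|c|c}
&\text{conditions}&\dim\Sigma_i&\dim W&n_i\\ \hline\hline
\Sigma_1&p\neq0&8&2&11\\ \hline
\Sigma_2&p=0,\ \dim\langle a,b\rangle=2&7&2&10\\ \hline
\Sigma_3&p=0,\ \dim\langle a,b\rangle=1&5&1&9\\ \hline
\Sigma_4&p=a=b=0&1&0&6
\end{array}
\]
Define $W'$ and $\Sigma_j'$ in the same way for the primed variables, and let
$X_{ij}$ be the part of $X$ lying over $\Sigma_i\times\Sigma_j'$. The fibre of
$X_{ij}$ over a point is nonempty only if
\begin{equation}\label{cond}
p\cdot p'=0,\qquad g'\in W,\qquad g\in W',
\end{equation}
and in that case it is an affine space of dimension $10-\dim W-\dim W'$. Hence
$\dim X_{ij}\leq n_i+n_j$, and the inequality is strict if \eqref{cond} implies
an equation which does not hold identically on $\Sigma_i\times\Sigma_j'$.

Up to symmetry there are four pairs with $n_i+n_j\geq20$, and for each of them
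there is such an equation.
\[
\begin{array}{c|c|c|c}
(i,j)&n_i+n_j&\text{equation implied by \eqref{cond}}&
\text{bound for }\dim X_{ij}\\ \hline\hline
(1,1)&22&p\cdot p'=0&21\\ \hline
(2,1)&21&(a\times b)\cdot p'=0&20\\ \hline
(3,1)&20&a\times g'=0&19\\ \hline
(2,2)&20&(a\times b)\cdot(a'\times b')=0&19
\end{array}
\]
So $\dim X\leq21$, and by symmetry it is enough to bound the rank of the
Jacobian matrix on $X_{11}$ and on $X_{21}$.

At a point of $X_{11}$, the first four quadrics in \eqref{five} have independent
differentials in the directions $a,b,a',b'$. The fifth has a nonzero
differential and does not involve these variables. None of the five involves
$\alpha,\beta,w,\alpha',\beta',w'$, and in these directions the equations
\eqref{six} have rank $\dim W+\dim W'=4$. The total rank is at least $9$.

At a point of $X_{21}$ we have $p=0$, $a\times b\neq0$ and $p'\neq0$. Take the
following groups of equations, in the given order.
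\begin{itemize}
\item The quadrics $a\cdot p$, $b\cdot p$ have rank $2$ in the directions $p$.
\item The quadrics $a'\cdot p'$, $b'\cdot p'$ have rank $2$ in the directions
$a',b'$.
\item The entries of $u'-g$ have rank $3$ in the directions $a,b$, because the
image of the differential of $a\times b$ is $a^\perp+b^\perp=k^3$.
\item The entries of $u+g'$ have rank $2$ in the directions $\alpha,\beta$.
\end{itemize}
In the directions used for each group, the differentials of all earlier groups
vanish. (For the directions $a,b$ this is because $p=0$.) The total rank is
again at least $9$.
\end{proof}

\subsection{The resulting ideal}
We can now put the pieces together.

\begin{thm}\label{main}
The ideal $I$ generated by \eqref{five} and \eqref{six} is a Gorenstein ideal of
height $9$, minimally generated by $11$ quadrics, with $e(I)=16$. The ring $S/I$
is a normal domain. The ideal $I$ is not licci.
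\end{thm}

\begin{proof}
By Lemmas \ref{gens} and \ref{dim}, the ideal $O(s)=IR$ is proper and has height
at least $26-21=5$. By Lemma \ref{scm} we may apply Proposition \ref{order}. It
shows that $S/I$ is Cohen--Macaulay of dimension $21$ and that
\[
\Ext^5_R(S/I,R)\cong(S/I)(5\cdot4-12)=(S/I)(8).
\]
From \eqref{change} we get $\Ext^9_S(S/I,S)\cong(S/I)(16)$. Thus $I$ is
Gorenstein of height $9$ and $e(I)=16$. The generators are minimal because they
are linearly independent quadrics.

By Lemma \ref{dim} the singular locus of $X$ has codimension at least two. Hence
$S/I$ is normal by Serre's criterion. Being graded with $k$ in degree zero, it
is a domain. Finally $e(I)=(9-1)\cdot2$, so $I$ is not licci by Theorem
\ref{HU}.
\end{proof}

\begin{cor}\label{heights}
For every $c\geq9$ there is a Gorenstein prime ideal $I_c$ of height $c$ in a
polynomial ring which is minimally generated by $c+2$ quadrics, has
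$e(I_c)=2c-2$, and is not licci.
\end{cor}

\begin{proof}
Add to $I$ the $c-9$ quadrics $x_iy_i-z_it_i$ in new variables. The quotient is
a tensor product of domains over $k$, hence a domain. Each new quadric raises
the height and the number of generators by one, and raises $e$ by two. So
Theorem \ref{HU} still applies.
\end{proof}

\begin{ex}
Let us compute the invariants of a curve section of $X$. The module $H_1(P)$
starts in degree $3$, and $H_2(P)\cong(S_1/P)(-5)$ starts in degree $5$. By
\eqref{kunneth}, $H_3$ vanishes in degrees less than $8$. The same is true for
$B_3$, hence for $Z_3$. So $C_2=Z_3(4)$ vanishes in degrees less than $4$, and
$O(s)_3\cong(Z_1^*)_{-1}$. By \eqref{dual} and \eqref{ext2} this space has
dimension $7\cdot30$. It follows that $\dim_kI_3=11\cdot30$, which means that
the eleven quadrics have no linear syzygies. The $h$-vector of $S/I$ is
symmetric and ends in degree $16-9=7$, so it is
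\[
(1,\ 9,\ 34,\ 66,\ 66,\ 34,\ 9,\ 1).
\]
Since $S/I$ is normal, Bertini's theorem shows that $19$ general hyperplanes cut
out a smooth arithmetically Gorenstein curve $C\subset\mathbb P^{10}$. It has
degree $220$, canonical sheaf $\mathcal O_C(5)$ and genus $551$. Its ideal is
generated by $11$ quadrics and has the same graded Betti numbers as $I$. By
Theorem \ref{HU}, the curve $C$ is not in the linkage class of a complete
intersection.
\end{ex}

\section{Linkage}

In this section we show that the linkage classes of the ideals $I_c$ already
contain ideals of every possible deviation and type.

Let $\mathfrak a$ be a homogeneous Cohen--Macaulay ideal of height $c$ in a
polynomial ring $S$. Let $f=f_1,\dots,f_c$ be a regular sequence of forms in
$\mathfrak a$ which does not generate $\mathfrak a$, and let $\sigma$ be the sum
of their degrees. By \cite{PS2}, the ideal $\mathfrak b=(f):\mathfrak a$ is
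Cohen--Macaulay and linked to $\mathfrak a$. Formula \eqref{change} gives
\begin{equation}\label{link}
\mathfrak b/(f)\cong\Ext^c_S(S/\mathfrak a,S)(-\sigma),\qquad
\mathfrak a/(f)\cong\Ext^c_S(S/\mathfrak b,S)(-\sigma).
\end{equation}

\begin{lemm}\label{linklemma}
The type of $\mathfrak b$ is $\mu(\mathfrak a/(f))$, and
$\sigma-e(\mathfrak b)$ is the smallest degree of a nonzero element of
$\mathfrak a/(f)$. If the sum of the $c-1$ smallest degrees of the $f_i$ is at
least $e(\mathfrak a)$, then $f$ is part of a minimal system of generators of
$\mathfrak b$, and the deviation of $\mathfrak b$ equals the type of
$\mathfrak a$.
\end{lemm}

\begin{proof}
The first sentence follows from the second isomorphism in \eqref{link}. By the
first isomorphism, $\mu(\mathfrak b/(f))$ is the type of $\mathfrak a$, and
$\mathfrak b$ agrees with $(f)$ in degrees less than $\sigma-e(\mathfrak a)$.
Our assumption says that $\sigma-e(\mathfrak a)\geq\max_i\deg f_i$. Let
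$\mathfrak m$ be the homogeneous maximal ideal. Then $\mathfrak m\mathfrak b$
and $\mathfrak m(f)$ agree in all degrees up to $\max_i\deg f_i$, so the $f_i$
are linearly independent modulo $\mathfrak m\mathfrak b$. Therefore
$\mu(\mathfrak b)=c+\mu(\mathfrak b/(f))$.
\end{proof}

\begin{thm}\label{alltypes}
Let $d,t\geq1$ with $(d,t)\neq(1,1)$, and let $c\geq\max\{9,d,t\}$. Then there
is a homogeneous Cohen--Macaulay ideal in a polynomial ring over $k$ which has
height $c$, deviation $d$ and type $t$, and which is not licci.
\end{thm}

\begin{proof}
We shall adjoin new variables freely. This does not change the resolution of
$I_c$, so by Theorem \ref{HU} no ideal in the linkage class of the extension of
$I_c$ is licci. Note also that a regular sequence of forms remains regular when
some of its members are multiplied by distinct new variables.

Fix $j$ with $0\leq j\leq c-1$. Choose a regular sequence $q_1,\dots,q_c$ of
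quadrics in $I_c$. Let $f$ be obtained from it by multiplying $q_1,\dots,q_j$ by
new variables, so that $\sigma=2c+j$. Lemma \ref{linklemma} applies, because
$e(I_c)=2c-2$. It shows that $\mathfrak b=(f):I_c$ has deviation $1$ and type
$j+2$, and that $e(\mathfrak b)=\sigma-2$. Taking $j=t-2$ settles the case
$d=1$.

For $d\geq2$ take $j=d-2$. By \eqref{link} we have $\mathfrak b=(f,h)$, where
$h$ has degree $\sigma-e(I_c)=j+2$. The quadric $f_c=q_c$ lies in no associated
prime of $(f_1,\dots,f_{c-1})$. So after adding to $h$ the product of $q_c$ with
a general form of degree $j$, we may assume that
\[
f_1,\dots,f_{c-1},h
\]
is a regular sequence. Together with $q_c$ it generates $\mathfrak b$ minimally.
No member has larger degree than $h$, so its $c-1$ smallest degrees add up to
$\sigma-2=e(\mathfrak b)$. Now multiply $t-1$ of its members by further new
variables, and call the resulting sequence $\tilde f$. The sum of the $c-1$
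smallest degrees does not decrease, and $\mu(\mathfrak b/(\tilde f))=t$. By
Lemma \ref{linklemma}, the ideal $(\tilde f):\mathfrak b$ has type $t$ and
deviation $j+2=d$.
\end{proof}

\begin{rem}
For $j=0$ the ideal $\mathfrak b$ is an almost complete intersection of type
two, generated by $c+1$ quadrics, which is not licci. Both $I_c$ and
$\mathfrak b$ are strongly Cohen--Macaulay by \cite{AH}, and this property is
preserved by an even number of links \cite{Hun}. Hence every ideal in the
linkage class of $I_c$ is strongly Cohen--Macaulay, although none of them is
licci.
\end{rem}

\end{document}
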